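\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\1{{\bf 1}}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\Ok{{\mathcal O}}
\def\codim{{\rm codim\,}}
\def\cl{{\rm cl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Logarithmic potentials and proper intersections]{Logarithmic potentials and proper intersections on a singular analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the cycles in a reduced analytic space that locally have a $d$-potential which is smooth off the cycle. Such a potential can always be chosen with logarithmic poles, and this leads to an intrinsic proper intersection product with rational multiplicities. It extends the products of Andersson--Samuelsson Kalm, Mumford, and Barlet--Magn\'usson. We also extend the $\dbar$-potential formula beyond nice cycles, and show that for arbitrary cycles with good $\dbar$-potentials it need not give a cycle.
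\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a reduced analytic space of pure dimension $n$. By a cycle in $Y$ we mean a locally finite rational linear combination of irreducible analytic subsets of the same dimension, and we identify it with its Lelong current. When $Y$ is smooth, cycles that meet in the expected dimension have a classical intersection product, see \cite{Fu}.

Andersson and Samuelsson Kalm, \cite{AS}, call an effective cycle $\mu$ in a singular $Y$ \emph{nice} if it is locally the proper intersection $\mu'\cdot Y$ of $Y$ and an effective cycle $\mu'$ in an ambient manifold. If $\mu$ has codimension $\kappa$, then a \emph{good $\dbar$-potential} of $\mu$ is a pseudomeromorphic $(\kappa,\kappa-1)$-current $v$, smooth outside $|\mu|$, with $\dbar v=\mu$. Their main theorem, \cite[Theorem~1.1]{AS}, states that nice cycles locally have good $\dbar$-potentials, and that for properly intersecting nice cycles
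\begin{equation}\label{ASprod}
\mu_2\w\mu_1:=\dbar(v_2\w\mu_1)
\end{equation}
is the cycle $\mu_2'\cdot\mu_1'\cdot Y$. The current \eqref{ASprod} is well-defined for all properly intersecting cycles with good $\dbar$-potentials. It was left open whether it is always a cycle, and whether there are such cycles beyond the nice ones, \cite[Remarks~3.5 and~5.14]{AS}.

Niceness is restrictive; for instance, a nice divisor is $\Q$-Cartier. Our main result uses $d$-potentials and replaces niceness by a condition that is both necessary and sufficient.

Let $\mu$ be a cycle of codimension $\kappa\ge1$. A \emph{carrier} of $\mu$ is an analytic set $Z\supset|\mu|$ of codimension $\ge\kappa$. The carrier is $|\mu|$ unless another one is specified. (We allow larger ones because intersection multiplicities may vanish.) We say that $\mu$ is \emph{dualizable} if each point has a neighborhood $U$ with a class $c\in H^{2\kappa}(U,U\setminus Z;\Q)$ such that $c\frown U=\mu$ in the Borel--Moore homology of $Z\cap U$. Such a $c$ is a \emph{dual class}; it need not be unique. A cycle $\nu$ \emph{meets $Z$ properly} if $\dim(|\nu|\cap Z)\le\dim\nu-\kappa$. Cycles $\mu_1,\mu_2$ with codimensions $\kappa_j$ and carriers $Z_j$ \emph{intersect properly} if $\codim(Z_1\cap Z_2)\ge\kappa_1+\kappa_2$.

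A \emph{logarithmic potential} of $\mu$ is a smooth $(2\kappa-1)$-form $u$ on $Y\setminus Z$, with logarithmic poles along $Z$ in the intrinsic sense of Definition~\ref{logdef}, such that $du=\mu$ as currents.

\begin{thm}\label{main}
Let $Y$ be a reduced analytic space of pure dimension, and let $\mu$ be a cycle of positive codimension with carrier $Z$.
\begin{itemize}
\item[(i)] The following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ is dualizable;
\item[(b)] locally $\mu=du$ for some current $u$ that is smooth outside $Z$;
\item[(c)] locally $\mu$ has a logarithmic potential.
\end{itemize}
\item[(ii)] If $u$ is a logarithmic potential of $\mu$ and $\nu$ is any cycle, then $u\w\nu$ has locally finite mass near $Z$ and its trivial extension is pseudomeromorphic. If $\nu$ meets $Z$ properly, then $d(u\w\nu)$ is a cycle with complex coefficients.
\item[(iii)] If $\mu_1$ and $\mu_2$ are dualizable and intersect properly, and $u_2$ is a local logarithmic potential of $\mu_2$, then
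\[
\mu_2\cdot\mu_1:=d(u_2\w\mu_1)
\]
is a dualizable cycle with rational coefficients and carrier $Z_1\cap Z_2$. It is independent of $u_2$, and for any local dual classes $c_j$,
\begin{equation}\label{cup}
\mu_2\cdot\mu_1=(c_2\smile c_1)\frown Y.
\end{equation}
\end{itemize}
\end{thm}

By \eqref{cup} the product is commutative, and it is associative when all intersections involved are proper. The cycles may be contained in $Y_{sing}$. By (i), no regularity condition on $d$- or $dd^c$-potentials that are smooth off the cycle can lead to a larger class.

We say that a logarithmic potential is a \emph{Hodge potential} if all its components have bidegree $(p,q)$ with $p\ge\kappa$. A cycle is \emph{of Hodge type} if it locally has such a potential.

\begin{thm}\label{hodge}
Let $Y$ be a reduced analytic space of pure dimension.
\begin{itemize}
\item[(i)] Nice cycles of positive codimension are of Hodge type, and for them $\mu_2\cdot\mu_1$ is the product in \cite{AS}. If a coherent sheaf locally has finite free resolutions, and its support has pure positive codimension and no component in $Y_{sing}$, then its cycle is of Hodge type.
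\item[(ii)] Each cycle of Hodge type locally has a good $\dbar$-potential.
\item[(iii)] If $\mu_1$ and $\mu_2$ are of Hodge type and intersect properly, then $\mu_2\cdot\mu_1$ is of Hodge type, and it equals $\dbar(v_2\w\mu_1)$ for every good $\dbar$-potential $v_2$ of $\mu_2$.
\end{itemize}
\end{thm}

Here good $\dbar$-potentials are required to be smooth outside the carrier. Thus the $\dbar$-theory of \cite{AS} holds for cycles of Hodge type. This class contains effective cycles that are not even linear combinations of nice cycles, see Example~\ref{cones}.

On many spaces the hypothesis in Theorem~\ref{main} is automatic.

\begin{thm}\label{all}
Every cycle of positive codimension in $Y$ is dualizable if
\begin{itemize}
\item[(i)] $Y$ is a normal surface, or
\item[(ii)] $Y$ is a local complete intersection of even dimension with isolated singularities, or
\item[(iii)] $Y$ is a rational homology manifold, for instance a nearly smooth space.
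\end{itemize}
On a normal surface the product is that of Mumford, \cite{Mu}, and on a nearly smooth space it is that of Barlet and Magn\'usson, \cite{BM}.
\end{thm}

In \cite{AS} the agreement with \cite{BM} was proved for cycles that come from regular embeddings. Our last result shows that good $\dbar$-potentials cannot be used in this generality. Part (ii) answers the question in \cite[Remark~3.5]{AS} in the negative.

\begin{thm}\label{limits}
\begin{itemize}
\item[(i)] There is a germ of a smooth curve in a normal surface that is not $\dbar$ of any current.
\item[(ii)] There are irreducible surfaces containing two smooth curves $Z_1,Z_2$, which meet only at a point $0$ and have good $\dbar$-potentials, such that $Z_1\w Z_2$ is not a measure. For each $\tau\in\C\setminus\Q$ there is also such a surface with $Z_1\w Z_2=\tau[0]$.
\end{itemize}
\end{thm}

The description of intersections by cup products with supports is classical, \cite{BoH}, as is the interpretation of Mumford's numbers as linking numbers. We claim no novelty for the right-hand side of \eqref{cup} as a topological construction. On algebraic manifolds, potentials with logarithmic singularities come from the work of Deligne, \cite{De}, Gillet--Soul\'e, \cite{GS}, and Burgos, \cite{Bu}. The main point here is that they exist on any singular space, although the Poincar\'e lemma for smooth forms may fail there; see Proposition~\ref{represent}. A different approach, with conditions on how the cycles and their intersection meet a stratification, is due to Friedlander and Ross, \cite{FR}.

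Section~\ref{prel} contains preliminaries. Theorems~\ref{main} and~\ref{hodge} are proved in Sections~\ref{frame} and~\ref{hodgesec}. Isolated singularities are treated in Section~\ref{isol}. In Section~\ref{examples} we give examples and prove Theorem~\ref{limits}, and in Section~\ref{rhm} we complete the proof of Theorem~\ref{all}.

\section{Some notions and results on cap products and logarithmic forms}\label{prel}

We use smooth forms, currents, and pseudomeromorphic currents on $Y$ as in \cite[Section~2]{AS}. In particular, a smooth form is locally the restriction of a smooth form in an ambient manifold.

\subsection{Cap products}
For the following facts see \cite{BoH} and \cite[Chapter~19]{Fu}. The coefficients are $\Q$ or $\C$, and $H^k_Z(Y)=H^k(Y,Y\setminus Z)$.

If $V$ is analytic and $\dim V\le d$, then $H_{2d}^{BM}(V)$ is the group of $d$-dimensional cycles in $V$. A class $c\in H^{2\kappa}_Z(Y)$ and a $d$-dimensional cycle $\nu$ have a cap product $c\frown\nu\in H^{BM}_{2d-2\kappa}(|\nu|\cap Z)$, which is thus a cycle if $\nu$ meets $Z$ properly. It commutes with restriction to open sets, and for proper $g$,
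\begin{equation}\label{proj}
(c'\smile c)\frown\nu=c'\frown(c\frown\nu),\qquad g_*(g^*c\frown\nu)=c\frown g_*\nu.
\end{equation}
We choose the sign of the coboundary $\delta\colon H^{2\kappa-1}(Y\setminus Z)\to H^{2\kappa}_Z(Y)$ so that
\begin{equation}\label{bdry}
\delta a\frown\nu=b\big(a\frown\nu|_{Y\setminus Z}\big),
\end{equation}
where $b$ is the boundary mapping in Borel--Moore homology.

If $Y$ is a rational homology manifold, then $c\mapsto c\frown Y$ is an isomorphism, so each cycle $\mu$ has a unique dual class $\cl(\mu)$. If $Y$ is smooth and $\mu,\nu$ intersect properly, then $\cl(\mu)\frown\nu$ is their classical product.

A closed smooth $k$-form $u$ on a reduced analytic space $X$ defines a class $[u]\in H^k(X,\C)$ by integration over subanalytic chains, see \cite{BlH,Ha1}. This class commutes with holomorphic pullbacks, and it is the de Rham class when $X$ is smooth. For a closed form $u$ on $Y\setminus Z$ we put $c_u=\delta[u]$.

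\subsection{Logarithmic forms}
If $D$ is a normal crossings divisor in a manifold, locally $\{s_1\cdots s_r=0\}$, then $\E(\log D)$ denotes the sheaf of algebras generated by the smooth forms and the $ds_j/s_j$. Its sections are locally integrable. A holomorphic mapping between manifolds pulls $\E(\log D)$ back to $\E(\log D')$ if the preimage of $D$ is contained in the normal crossings divisor $D'$.

\begin{df}\label{logdef}
Let $Z\subset Y$ be a nowhere dense analytic set. A smooth form $u$ on $Y\setminus Z$ is \emph{logarithmic along $Z$} if each irreducible germ $W\not\subset Z$ of a subvariety of $Y$ has a resolution $g\colon X\to W$ such that $D=g^{-1}Z$ is a normal crossings divisor and $g^*u$ extends to a section of $\E(\log D)$.
\end{df}

Any resolution that dominates $g$, and in which the preimage of $Z$ has normal crossings, will then do as well. Hence the logarithmic forms constitute a bigraded algebra, closed under $d$ taken on $Y\setminus Z$. They remain logarithmic if $Z$ is enlarged, or if they are restricted to a subvariety with no component in $Z$.

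\begin{lma}\label{mass}
If $u$ is logarithmic along $Z$ and $\nu$ is a cycle, then $u\w\nu$ has locally finite mass near $Z$, and its trivial extension to $Y$ is pseudomeromorphic.
\end{lma}

\begin{proof}
We may assume that $\nu=W$ is as in Definition~\ref{logdef}. Then $u\w W=g_*g^*u$ has locally finite mass. If $W$ is a component of $Y$, this is the direct image of a semi-meromorphic current under a modification. Thus it is pseudomeromorphic, and so is $u=u\w Y$.

If $W$ has codimension $k\ge1$, let $\sigma$ be a tuple with zero set $W$. The operator $M_k^\sigma$ in \cite[Section~2.2]{AS} preserves pseudomeromorphic currents and commutes with multiplication by smooth forms. Moreover, $M^\sigma_k\w1=eW$ with $e>0$ by \cite[Example~2.5]{AS}. The trivial extension is therefore $e^{-1}\1_{Y\setminus Z}(M^\sigma_k\w u)$, which is pseudomeromorphic.
\end{proof}

From now on $u\w\nu$ denotes the trivial extension. Let $f$ be a tuple with zero set $Z$, and let $\chi_\epsilon=\chi(|f|^2/\epsilon)$, where $\chi$ is smooth, $0$ near $0$, and $1$ near $\infty$. Then
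\begin{equation}\label{cutoff}
\chi_\epsilon u\w\nu\to u\w\nu\quad\text{locally in mass.}
\end{equation}

\section{A $d$-potential approach to proper intersections}\label{frame}

We first identify the residues of closed forms.

\begin{lma}\label{residue}
Let $u$ be a closed smooth $(2\kappa-1)$-form on $Y\setminus Z$, and let $\nu$ be a $d$-dimensional cycle such that $V=|\nu|\cap Z$ has dimension $\le d-\kappa$.
\begin{itemize}
\item[(i)] If $S$ is a current on $Y$ that equals $u\w\nu$ outside $V$, and $dS$ is a $(d-\kappa)$-dimensional cycle with complex coefficients, then $dS=c_u\frown\nu$.
\item[(ii)] If $u$ is logarithmic along $Z$, then $d(u\w\nu)=c_u\frown\nu$.
\end{itemize}
\end{lma}

\begin{proof}
In (i) both sides are cycles in $V$, so it is enough to compare them at a regular point where $V$ has dimension $d-\kappa$. We may thus assume that $Y$ is a subvariety of a ball $B\subset\C^N$, that $V$ is linear, and that $dS=mV$.

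Let $g\colon X\to|\nu|\setminus V$ be a resolution, and let $\tilde\nu$ be the cycle of codimension $0$ in $X$ with $g_*\tilde\nu=\nu$. Then $S=g_*(g^*u\w\tilde\nu)$ in $B\setminus V$. By de Rham's theorem on $X$ and the projection formula, $S$ represents the image of $[u]\frown\nu$ in $H^{BM}_{2d-2\kappa+1}(B\setminus V)$.

Let $\Gamma$ be an oriented real half-space of dimension $2d-2\kappa+1$ with boundary $V$. The current $S-m\Gamma$ is closed and has positive degree in $B$, so it is exact. Hence $S$ and $m\Gamma$ define the same class in $B\setminus V$, and \eqref{bdry} gives $c_u\frown\nu=mV$.

For (ii), notice that the currents $\chi_\epsilon u\w\nu$ are locally normal in an ambient manifold. By \eqref{cutoff}, $S=u\w\nu$ is locally flat, and hence so is $dS$. Moreover, $dS$ is closed, has real dimension $2d-2\kappa$, and has support in $V$. By the constancy theorem, \cite[4.1.31]{Fe}, it is a constant multiple of the integration current along each $(d-\kappa)$-dimensional component of $V_{reg}$. After subtracting the corresponding cycle we are left with a locally flat current whose support has $(2d-2\kappa)$-dimensional Hausdorff measure zero. It vanishes by \cite[4.1.20]{Fe}. Thus (i) applies.
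\end{proof}

A cohomology class on $Y\setminus Z$ does not in general extend to the complement of $Z$ in an ambient ball. It does extend to a horn-shaped neighborhood of $Y\setminus Z$, and after a blowup the horn becomes the complement of a divisor in a neighborhood of the strict transform of $Y$. This gives the existence of potentials.

\begin{prop}\label{represent}
Let $Z\subset Y$ be a nowhere dense analytic set, $x\in Z$, and $a\in H^k(Y\setminus Z,\C)$. Then there are a neighborhood $U$ of $x$ and a closed $k$-form $u$ on $U\setminus Z$, logarithmic along $Z$, such that $[u]=a|_{U\setminus Z}$.
\end{prop}

\begin{proof}
We may assume that $Y=\{F=0\}$ and $Z=\{f=0\}$, where $F$ and $f$ are holomorphic tuples in a ball $B'\subset\C^N$ centered at $x$. Let $B\Subset B'$ be a concentric ball.

Choose a subanalytic triangulation of $B'$ in which $Y$ and $Z$ are subcomplexes, \cite{Ha2}. After a barycentric subdivision $Y$ is a full subcomplex. The open star of $Y$ then has a retraction $r$ onto $Y$, obtained by normalizing the barycentric coordinates of the vertices in $Y$. The set $T=r^{-1}(Y\setminus Z)$ is open and is a union of open simplices, so $K=\overline B\setminus T$ is compact and subanalytic.

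Since $K\cap Y\subset Z$, \L ojasiewicz's inequality, \cite[Theorem~6.4]{BiM}, gives $\epsilon>0$ and an integer $m\ge1$ such that $|F|\ge\epsilon|f|^m$ on $K$. Let $h=\epsilon f^{\otimes m}$, so that $|h|=\epsilon|f|^m$, and put
\[
H=\{z\in B;\ |F|<|h|\}.
\]
Then $(Y\cap B)\setminus Z\subset H\subset T$, and $r^*a$ is an extension of $a$ to $H$.

The ideal $(F,h)$ has zero set $Z$. By Hironaka's theorem there is a smooth modification $\pi\colon\widetilde B\to B$, biholomorphic over $B\setminus Z$, such that $D=\pi^{-1}Z$ has normal crossings and
\[
\pi^*(F,h)=s\cdot(F',h').
\]
Here $s$ is a section of a line bundle, with zero set $D$, and $(F',h')$ is a nonvanishing tuple of sections of the dual bundle. The open set $\widetilde H=\{|F'|<|h'|\}$ satisfies $\widetilde H\setminus D=\pi^{-1}H$. It contains the entire strict transform of $Y$, because $F'=0$ there.

The cohomology of $\widetilde H\setminus D$ is the hypercohomology of $\Omega^\bullet(\log D)$ on $\widetilde H$, \cite[II, 3.1.8]{De}, and $\E(\log D)$ is a fine resolution of this complex. Hence $\pi^*r^*a$ is represented by a closed section $\tilde u$ of $\E(\log D)$ over $\widetilde H$.

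Let $U=Y\cap B$ and let $u$ be the restriction of $\tilde u$ to $U\setminus Z\subset H$. Then $u$ is smooth and closed, and $[u]=a$. Given $W$ as in Definition~\ref{logdef}, resolve its strict transform so that the preimage of $D$ has normal crossings. This resolution maps into $\widetilde H$, so the pullback of $\tilde u$ has logarithmic poles. Thus $u$ is logarithmic along $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a). In a contractible neighborhood of a point of $Z$, a dual class has the form $c=\delta a$. With $u$ as in Proposition~\ref{represent}, Lemma~\ref{residue}(ii) gives $du=c\frown Y=\mu$. Thus (c) holds, and clearly (c) implies (b).

Assume (b). We may take $u$ of degree $2\kappa-1$. It is closed outside $Z$, and $c_u\frown Y=\mu$ by Lemma~\ref{residue}(i). Apply a $\Q$-linear projection $\C\to\Q$ to the coefficients of $c_u$. This operation commutes with cap product by the integral class $Y$ and fixes $\mu$, so we get a rational dual class. This proves (i).

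Part (ii) follows from Lemmas~\ref{mass} and~\ref{residue}. In (iii), since $c_{u_2}\frown Y=\mu_2=c_2\frown Y$, we get from \eqref{proj} that
\[
d(u_2\w\mu_1)=c_{u_2}\frown(c_1\frown Y)=c_1\frown(c_{u_2}\frown Y)=c_1\frown\mu_2=(c_2\smile c_1)\frown Y.
\]
The right-hand side is rational and does not involve $u_2$. The local products therefore define a global cycle, with local dual classes $c_2\smile c_1$ supported on $Z_1\cap Z_2$.
\end{proof}

\section{Proper intersection of cycles of Hodge type}\label{hodgesec}

The next proof uses connections compatible with a complex, as in Baum--Bott, \cite{BB}. On manifolds, L\"ark\"ang and Wulcan, \cite{LW}, use singular connections of this kind to construct pseudomeromorphic Chern currents. The blowup below is related to the graph construction in \cite{BFM}.

\begin{prop}\label{perfect}
Let $(E_\bullet,\varphi)$ be a finite free resolution of a coherent sheaf $\F$ on $Y$. Assume that the support $Z$ of $\F$ has pure codimension $\kappa\ge1$ and no component in $Y_{sing}$. Then the cycle of $\F$ has a Hodge potential.
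\end{prop}

\begin{proof}
Outside $Z$ the complex is pointwise exact, so $\varphi_j\colon E_j\to E_{j-1}$ has a constant rank $r_j$ there. Let $\widetilde Y\to Y$ be the blowup of the product, over all $j$ and $t\le r_j$, of the ideals of $t\times t$-minors of $\varphi_j$. It is biholomorphic over $Y\setminus Z$, and each of these ideals is invertible on $\widetilde Y$.

Locally on $\widetilde Y$, some entry of $\varphi_j$ divides all the others. We clear its row and column and repeat the argument. This makes $\varphi_j$ diagonal, with $r_j$ nonzero entries that vanish only over $Z$. Hence $K_j=\ker\varphi_j$ is a subbundle. Write $E_j=K_j\oplus C_j$ locally, and diagonalize each $\varphi_j\colon C_j\to K_{j-1}$ in the same way. We see that the complex is locally a direct sum of complexes $\Ok e\to\Ok e'$, $e\mapsto se'$, where $s$ vanishes only over $Z$.

The connections given by $\nabla e=(ds/s)e$ and $\nabla e'=0$ commute with $\varphi$. Patch them by a smooth partition of unity on $\widetilde Y$. In the original frames of the $E_j$ we get connections $d+\theta_j$ on $Y\setminus Z$ that commute with $\varphi$. The entries of $\theta_j$ are $(1,0)$-forms. They are logarithmic along $Z$, as one sees from resolutions that factor through $\widetilde Y$. Consider the transgression form
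\[
u=\frac{(i/2\pi)^\kappa}{(\kappa-1)!}\sum_j(-1)^j\int_0^1
{\rm tr}\big(\theta_j\w(t\,d\theta_j+t^2\theta_j\w\theta_j)^{\kappa-1}\big)\,dt.
\]
It is logarithmic, and each of its $\kappa$ factors has holomorphic degree at least $1$. On $Y\setminus Z$, $du$ is the alternating sum of the Chern character forms of degree $2\kappa$ of the $d+\theta_j$. This sum vanishes, since the curvatures commute with the exact complex.

On $Y_{reg}$, the class $c_u$ is, up to a universal sign, the Chern--Weil expression for the localized Chern character ${\rm ch}_\kappa^Z(E_\bullet)$. On a manifold that class is dual to the cycle of $\F$, see \cite{Iv,Su} and also \cite{LW}. By Lemma~\ref{residue}, the current $\pm du$ is thus a cycle in $Z$ that agrees with the cycle of $\F$ on $Y_{reg}$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hodge}]
Let $\mu=\mu'\cdot Y$ be nice. Proposition~\ref{perfect}, applied in the ambient manifold to the structure sheaves of the components of $\mu'$, gives a local Hodge potential $u'$ of $\mu'$. Necessarily $c_{u'}=\cl(\mu')$. Since $|\mu|=|\mu'|\cap Y$, the restriction $u$ of $u'$ to $Y$ is logarithmic along $|\mu|$. By Lemma~\ref{residue},
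\[
d(u\w\nu)=\cl(\mu')\frown\nu=\mu'\cdot\nu
\]
for every cycle $\nu$ in $Y$ that meets $|\mu|$ properly. Taking $\nu=Y$ we see that $u$ is a Hodge potential of $\mu$. Taking $\nu$ nice we recover the product in \cite{AS}. Together with Proposition~\ref{perfect} this proves (i).

Now let $u$ be a Hodge potential of any cycle $\mu$, and let $v$ be its component of bidegree $(\kappa,\kappa-1)$. By Lemma~\ref{mass}, $v$ is pseudomeromorphic. If $\nu$ has codimension $k$ and meets $Z$ properly, then $d(u\w\nu)$ is a cycle and so has bidegree $(\kappa+k,\kappa+k)$. Since $u$ has no component of bidegree $(\kappa-1,\kappa)$,
\begin{equation}\label{ddbar}
d(u\w\nu)=\dbar(v\w\nu).
\end{equation}
With $\nu=Y$ we get (ii).

By \eqref{cutoff}, $v_2\w\mu_1$ is the same current as in \cite[Section~3]{AS}. Thus \eqref{ddbar} gives the formula in (iii) for one choice of $v_2$. By \cite[Proposition~3.4]{AS}, the product \eqref{ASprod} is independent of $v_2$ when both cycles have good $\dbar$-potentials. As noted there, the proof applies to larger carriers too.

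It remains to find a Hodge potential of $\mu_2\cdot\mu_1$. Let $u_j$ be Hodge potentials of $\mu_j$, and let $f_j$ be tuples with zero sets $Z_j$. Take a smooth function $\rho_0$ on $[0,1]$ that is $0$ near $0$ and $1$ near $1$, and put
\[
\rho=\rho_0\Big(\frac{|f_1|^2}{|f_1|^2+|f_2|^2}\Big),\qquad u=d\rho\w u_1\w u_2.
\]
Then $u$ is smooth and closed outside $Z_1\cap Z_2$, and it has holomorphic degree $\ge\kappa_1+\kappa_2$.

We check that $u$ is logarithmic along $Z_1\cap Z_2$. It vanishes on any $W$ contained in $Z_1$ or $Z_2$. For any other $W$, take a resolution $g$ that works for both $u_j$, makes $(f_1,f_2)$ principal, and gives $g^{-1}(Z_1\cup Z_2)$ normal crossings. Then $g^*\rho$ is smooth. Near the support of $dg^*\rho$ the functions $|g^*f_1|$ and $|g^*f_2|$ are comparable, so $g^{-1}Z_1=g^{-1}Z_2$ there. Hence $g^*u$ has logarithmic poles along $g^{-1}(Z_1\cap Z_2)$ only.

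Finally, let $g$ be a resolution of $Y$. The class $[g^*u]$ is, up to sign, the Mayer--Vietoris coboundary of $[g^*u_1\w g^*u_2]$, and therefore $g^*c_u=\pm g^*c_{u_2}\smile g^*c_{u_1}$. By \eqref{proj} and Lemma~\ref{residue}, $du=\pm\mu_2\cdot\mu_1$.
\end{proof}

\section{Isolated singularities}\label{isol}

Let $x$ be an isolated singular point of $Y$. Let $U$ be a neighborhood of $x$ that is a cone over the link, and put $U^*=U\setminus\{x\}$. Points are nice by \cite[Example~5.8]{AS}, and hence dualizable, so we consider codimensions $1\le\kappa<n$.

\begin{prop}\label{link}
Let $\mu$ be a cycle through $x$ of codimension $1\le\kappa<n$. Then $\mu$ is dualizable near $x$ if and only if its class in $H^{2\kappa}(U^*,\Q)$ vanishes for small $U$. This always holds if $2\kappa\ge n$.
\end{prop}

\begin{proof}
A dual class restricts to $\cl(\mu)$ on $U^*$, and $H^{2\kappa}(U)=0$, so the condition is necessary. If it holds, then $\cl(\mu)\in H_Z^{2\kappa}(U^*)$ is the coboundary of some $a\in H^{2\kappa-1}(U\setminus Z)$. Let $c=\delta a\in H^{2\kappa}_Z(U)$. The cycles $c\frown U$ and $\mu$ have positive dimension and agree on $U^*$, so they are equal.

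Let $X\to U$ be a resolution that is biholomorphic over $U^*$. The class of $\mu$ in $U^*$ is the restriction of the class of its strict transform. By the semipurity theorem, \cite{GM,St}, the restriction $H^k(X,\Q)\to H^k(U^*,\Q)$ is zero for $k\ge n$. The last statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}, cases (i) and (ii)]
In case (ii) the link is $(n-2)$-connected, \cite{Hamm}. Since $n$ is even, either $2\kappa\le n-2$ or $2\kappa\ge n$, and in both cases Proposition~\ref{link} applies. It also applies to all curves in a normal surface.

Let $\pi\colon X\to U$ be a resolution of a normal surface singularity, and let $c_2$ be a dual class of a divisor $\mu_2$. The $\Q$-divisor $D=\pi^*c_2\frown X$ satisfies $\pi_*D=\mu_2$. It has degree zero on each exceptional curve, since its class comes from $U$. These two properties define Mumford's pullback of $\mu_2$. If $\tilde\mu_1$ is the strict transform of $\mu_1$, then by \eqref{proj},
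\[
\mu_2\cdot\mu_1=c_2\frown\mu_1=\pi_*(D\cdot\tilde\mu_1),
\]
which is Mumford's product.
\end{proof}

\begin{remark}
The hypothesis on $\mu_1$ in Theorem~\ref{main}(iii) cannot be weakened at an isolated singularity. Assume that $\mu_1$ has dimension $1\le\kappa<n$ and is not dualizable at $x$. By Poincar\'e duality on the link there is $a\in H^{2\kappa-1}(U^*)$ with $\delta a\frown\mu_1\ne0$. Let $u$ be a representative of $a$ that is logarithmic along $\{x\}$. By Lemma~\ref{residue}, $du=0$ but $d(u\w\mu_1)\neq0$. Hence $d(u_2\w\mu_1)$ depends on the potential $u_2$ for \emph{every} dualizable $\mu_2$ of codimension $\kappa$ that meets $\mu_1$ precisely at $x$.
\end{remark}

\section{Examples}\label{examples}

\begin{ex}[Cones]\label{cones}
Let $Y$ be the affine cone over a projective manifold $V$ of dimension $n-1$ with hyperplane class $h$. Let $\mu$ be the cone over a cycle $A$ of codimension $\kappa\ge1$ in $V$. By the Gysin sequence and Proposition~\ref{link}, $\mu$ is dualizable if and only if the class of $A$ is $h\alpha$ for some $\alpha\in H^{2\kappa-2}(V,\Q)$.

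In that case $\mu$ is of Hodge type. Indeed, $\delta\colon H^{2\kappa-1}(Y\setminus Z)\to H_Z^{2\kappa}(Y\setminus\{0\})$ is a morphism of mixed Hodge structures, \cite{De}, and its image contains the $(\kappa,\kappa)$-class $\cl(\mu)$. By strictness, $\cl(\mu)=\delta a$ with $a\in F^\kappa$. Take a normal crossings compactification of $Y\setminus Z$, with boundary $D$, that maps to the projective closure of $Y$. By the definition of $F^\kappa$, $a$ is represented by a closed section $u$ of $\E(\log D)$ of holomorphic degree $\ge\kappa$. It is logarithmic along $Z$ as in the proof of Proposition~\ref{represent}, and $du=\mu$ by Lemma~\ref{residue}.

Suppose that $A_1$ and $A_2$ are disjoint, have classes $h\alpha_j$, and $\kappa_1+\kappa_2=n$. Then
\begin{equation}\label{coneformula}
\mu_2\cdot\mu_1=\Big(\int_Vh\alpha_1\alpha_2\Big)[0].
\end{equation}
To see this, let $\pi\colon X\to Y$ be the blowup of $0$, with exceptional divisor $V$, and let $\tilde\mu_j$ be the strict transforms. We have $\pi^*c_2\frown X=\tilde\mu_2+\gamma$ for some $\gamma\in H_{2n-2\kappa_2}(V)\simeq H^{2\kappa_2-2}(V)$. Since $\pi^*c_2$ restricts to zero on $V$, we get $h\alpha_2-h\gamma=0$. The strict transforms are disjoint, so $\pi^*c_2\frown\tilde\mu_1$ has degree $\int_V\gamma h\alpha_1$, and \eqref{coneformula} follows.

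If $V$ is a smooth plane cubic, then the line $L$ over any point $p\in V$ is of Hodge type, and so it has a good $\dbar$-potential. If $kL$ is the divisor of a germ $f$, then the divisor of $\pi^*f$ is $k\widetilde L+\ell V$, and restriction to $V$ gives $\Ok_V(kp)\simeq\Ok_V(\ell)$. For very general $p$ this is impossible when $k\geq 1$. Then $L$ is not $\Q$-Cartier, and so it is not a linear combination of nice cycles.

Next let $V=\PP^1\times\PP^2$ with $h=h_1+h_2$, and let $A_j=\PP^1\times\{p_j\}$ with $p_1\ne p_2$. The class of $A_j$ is $h_2^2=h(h_2-h_1)$, so \eqref{coneformula} gives $\mu_2\cdot\mu_1=-[0]$. Thus the positivity of products of nice cycles does not extend to effective cycles of Hodge type.
\end{ex}

The next two examples prove Theorem~\ref{limits}.

\begin{ex}
Let $P=z_0^4+z_1^4-z_2^4$, and let $Y=\{P=0\}\subset\C^3$, which is a normal surface. The form
\[
\eta=\frac{z_0dz_1-z_1dz_0}{\partial P/\partial z_2}
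=\frac{z_1dz_2-z_2dz_1}{\partial P/\partial z_0}
=\frac{z_2dz_0-z_0dz_2}{\partial P/\partial z_1}
\]
is holomorphic on $Y\setminus\{0\}$. Let $\mu$ be the curve $t\mapsto(t,t^2,t(1+t^4)^{1/4})$. The pullback of $\eta$ to $\mu$ has residue $-1/4$ at $t=0$. If $\rho$ is a cutoff function with small support that is $1$ near $0$, then $\dbar\rho\w\eta$ is a $\dbar$-closed test form on $Y$ whose integral over $\mu$ is nonzero. Hence $\mu$ is not $\dbar$-exact in any neighborhood of $0$.
\end{ex}

\begin{ex}\label{counter}
Fix an integer $m\ge1$ and $t\in\C\setminus\{0\}$, and let $N=m+1$. For $x$ in a small disc $\Delta$ centered at $0$, put $\lambda=2\exp(x^{N}/(Nt))$ and
\[
a_1=0,\qquad a_2=2+x,\qquad b_1=1,\qquad b_2=\frac{a_2}{1-\lambda+\lambda a_2}.
\]
At $x=0$ these functions have the values $0,2,1,2/3$, so we may assume that they are distinct throughout $\Delta$. Let $\ell_{jk}$ be the logarithmic derivative of $b_k-a_j$. Then $\ell_{11}=0$, $\ell_{12}(0)=-1/6$, and $\ell_{21}(0)=1$. Since $b_2-a_2=\lambda b_2(1-a_2)$,
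\begin{equation}\label{cross}
\ell_{22}-\ell_{12}-\ell_{21}=\lambda'/\lambda=x^m/t.
\end{equation}

\emph{The surface.} In $\Delta\times\C_y$ consider the curves $A_j=\{y=x^Na_j\}$ and $B_j=\{y=x^Nb_j\}$. We will glue $A_1$ to $A_2$ and $B_1$ to $B_2$. Let $G(x,\cdot)$ be the polynomial of degree $\le3$ that is $0$ at $a_1,a_2$ and $1$ at $b_1,b_2$. The functions
\[
g=x^{3N}G(x,y/x^N),\qquad f=\prod_{j=1}^2(y-x^Na_j)(y-x^Nb_j)
\]
are holomorphic, and $\Phi=(x,g,f,yf)$ is a finite mapping $\Delta\times\C\to\Delta\times\C^3$. Its image $Y$ is an irreducible surface. The mapping $\Phi$ takes each $A_j$ isomorphically onto $Z_1=\{(x,0,0,0)\}$, and each $B_j$ isomorphically onto $Z_2=\{(x,x^{3N},0,0)\}$. It is biholomorphic from $\{f\ne0\}$ onto $Y\setminus(Z_1\cup Z_2)$. Clearly $Z_1\cap Z_2=\{0\}$.

On the four curves we have $\partial\Phi/\partial y=(0,g_y,f_y,yf_y)$, and $f_y\neq0$ when $x\ne0$. These vectors are linearly independent at the two preimages of a point of $Z_j\setminus\{0\}$. In suitable coordinates at such a point, $Y$ is therefore the union of two coordinate planes meeting along the axis $Z_j$. Two holomorphic $1$-forms on these planes define a smooth form on $Y$ if they have the same pullback to the axis; this is seen by extending the coefficients.

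\emph{The potentials.} Let $r=-t\ell_{12}/x^m$ and
\[
\omega_1=(1-r)\,d\log(y-x^Na_1)+r\,d\log(y-x^Na_2).
\]
The form $d\log(1-x^Na_2/y)$ is divisible by $x^m$ where $x=0$ and $y\ne0$. Hence $\omega_1$ is holomorphic outside $A_1\cup A_2$. Its pullbacks to $B_1$ and $B_2$ are
\[
(N/x+r\ell_{21})\,dx\qquad\text{and}\qquad\big(N/x+\ell_{12}+r(\ell_{22}-\ell_{12})\big)\,dx.
\]
By \eqref{cross} both are equal to $\theta\,dx$, where
\[
\theta=\frac Nx-\frac{t\ell_{12}\ell_{21}}{x^m}=\frac Nx+\frac{t}{6x^m}\big(1+O(x)\big).
\]
Regard $\omega_1$ as a principal value current and let $v_1=\Phi_*\omega_1/2\pi i$. Since $\Phi$ is a modification, $v_1$ is pseudomeromorphic, and by the above it is smooth outside $Z_1$. On $Y\setminus\{0\}$,
\[
\dbar v_1=\Phi_*\big((1-r)[A_1]+r[A_2]\big)=[Z_1].
\]
By the dimension principle, \cite[Section~2.1]{AS}, a pseudomeromorphic $(1,1)$-current supported at a point of a surface vanishes. Thus $v_1$ is a good $\dbar$-potential of $Z_1$. Interchanging the roles of the $a_j$ and $b_j$, with $-t\ell_{21}/x^m$ in place of $r$, we get a good $\dbar$-potential of $Z_2$.

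\emph{The product.} By \cite[Section~3]{AS}, $v_1\w Z_2=\lim\chi_\epsilon v_1\w Z_2$, where $\chi_\epsilon$ cuts off $Z_1$. This is the principal value of $\theta\,dx/2\pi i$ on $Z_2\simeq\Delta$. Therefore
\[
Z_1\w Z_2=\frac1{2\pi i}\dbar(\theta\,dx)\quad\text{on } Z_2.
\]
For $m=1$ this is $(2+t/6)[0]$, and the coefficient can be any complex number except $2$. For $m\ge2$ the current has support at $0$, but it takes the value $t/6$ on the function $x^{m-1}$, which is holomorphic on $Y$ and vanishes at $0$. Thus it is not a measure.
\end{ex}

\section{The case when $Y$ is a rational homology manifold}\label{rhm}

Recall from \cite{BM} that $Y$ is \emph{nearly smooth} if it is normal and locally admits a finite proper surjection $q\colon\widetilde Y\to Y$ from a connected manifold. Barlet and Magn\'usson define a pullback $q^*$ of cycles, compatible with restriction to open subsets of $Y$. Their product of properly intersecting cycles is
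\begin{equation}\label{BMprod}
\mu_2\cap_Y\mu_1=\frac1{\deg q}\,q_*(q^*\mu_2\cdot q^*\mu_1),
\end{equation}
see \cite[Theorem~3.1.5]{BM}.

\begin{proof}[Proof of Theorem~\ref{all}, case (iii)]
On a rational homology manifold every cycle has the dual class $\cl(\mu)$.

Let $Y$ be nearly smooth. Since $Y$ is normal, summation over the fibers of $q$, weighted by the local degrees, defines a sheaf morphism $q_*\Q\to\Q$. Its composition with $\Q\to q_*\Q$ is multiplication by $\deg q$. Thus $H^k_{\{y\}}(Y,\Q)$ is a direct summand of $H^k_{q^{-1}(y)}(\widetilde Y,\Q)$, and so it vanishes for $k\neq2n$. For $k=2n$ it is one-dimensional, since $Y$ is locally irreducible. Hence $Y$ is a rational homology manifold.

We claim that
\begin{equation}\label{pull}
q^*\cl(\mu)\frown\widetilde Y=q^*\mu
\end{equation}
for every cycle $\mu$ of codimension $\kappa\geq 1$. We may assume that $\mu$ is irreducible. Since $q$ is finite, it suffices to check \eqref{pull} over a generic point of $\mu$. There $|\mu|$ is the zero set of a $\kappa$-tuple $f$, so after scaling we may assume that $\mu=M^f_\kappa$.

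The pullback $m^f_\kappa$ of the Bochner--Martinelli form under $f$ is closed outside $|\mu|$. It is logarithmic, as one sees by making $(f)$ principal. It has bidegree $(\kappa,\kappa-1)$, and $\dbar m_\kappa^f=M^f_\kappa$ by \cite[Section~2.2]{AS}. By Lemma~\ref{residue} the current $dm^f_\kappa$ has bidegree $(\kappa,\kappa)$, so $m_\kappa^f$ is a logarithmic potential of $M^f_\kappa$. Likewise $q^*m_\kappa^f=m_\kappa^{q^*f}$ is a logarithmic potential of $M_\kappa^{q^*f}$. The left-hand side of \eqref{pull} is therefore $M_\kappa^{q^*f}$, which equals $q^*M^f_\kappa$ by \cite[Corollary~9.4]{AS}. This proves the claim.

Finally, by \eqref{BMprod}, \eqref{pull}, \eqref{proj}, and \eqref{cup},
\[
\mu_2\cap_Y\mu_1=\frac1{\deg q}\,q_*\Big(q^*\big(\cl(\mu_2)\smile\cl(\mu_1)\big)\frown\widetilde Y\Big)
=\big(\cl(\mu_2)\smile\cl(\mu_1)\big)\frown Y=\mu_2\cdot\mu_1.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

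\bibitem{AS} M. Andersson, H. Samuelsson Kalm, \emph{On proper intersections on a singular analytic space}, arXiv:2112.11247.

\bibitem{BM} D. Barlet, J. Magn\'usson, \emph{On the nearly smooth complex spaces}, arXiv:1710.08105.

\bibitem{BB} P. Baum, R. Bott, \emph{Singularities of holomorphic foliations}, J. Differential Geom. 7 (1972), 279--342.

\bibitem{BFM} P. Baum, W. Fulton, R. MacPherson, \emph{Riemann--Roch for singular varieties}, Publ. Math. IH\'ES 45 (1975), 101--145.

\bibitem{BiM} E. Bierstone, P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{BlH} T. Bloom, M. Herrera, \emph{De Rham cohomology of an analytic space}, Invent. Math. 7 (1969), 275--296.

\bibitem{BoH} A. Borel, A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961), 461--513.

\bibitem{Bu} J. I. Burgos, \emph{Green forms and their product}, Duke Math. J. 75 (1994), 529--574.

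\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971), 5--57, and 44 (1974), 5--77.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FR} E. M. Friedlander, J. Ross, \emph{An approach to intersection theory on singular varieties using motivic complexes}, arXiv:1311.5538.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GS} H. Gillet, C. Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES 72 (1990), 93--174.

\bibitem{GM} M. Goresky, R. MacPherson, \emph{On the topology of complex algebraic maps}, Lecture Notes in Math. 961, Springer, 1982, 119--129.

\bibitem{Hamm} H. Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. 191 (1971), 235--252.

\bibitem{Ha1} R. Hardt, \emph{Topological properties of subanalytic sets}, Trans. Amer. Math. Soc. 211 (1975), 57--70.

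\bibitem{Ha2} R. Hardt, \emph{Triangulation of subanalytic sets and proper light subanalytic maps}, Invent. Math. 38 (1976), 207--217.

\bibitem{Iv} B. Iversen, \emph{Local Chern classes}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 155--169.

\bibitem{LW} R. L\"ark\"ang, E. Wulcan, \emph{Chern currents of coherent sheaves}, arXiv:2105.14843.

\bibitem{Mu} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.

\bibitem{St} J. H. M. Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. 40, Part 2, Amer. Math. Soc., 1983, 513--536.

\bibitem{Su} T. Suwa, \emph{Characteristic classes of coherent sheaves on singular varieties}, Adv. Stud. Pure Math. 29 (2000), 279--297.

\end{thebibliography}

\end{document}
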